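\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ow}{\overline{w}}
\newcommand{\oz}{\overline{z}}
\newcommand{\tn}{\widetilde{\nabla}^{1,0}}
\newcommand{\Wcl}{\underline{\mathcal{W}}_{\operatorname{cl}}}
\newcommand{\DQk}{\mathsf{DQ}_{\operatorname{qu},k}}

\begin{document}

\title[Categorical quantization via complex Darboux frames]{Categorical quantization on K\"ahler manifolds via complex Darboux frames}
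\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a closed formula for the Fedosov connections by which Yau quantized the category of Hermitian holomorphic vector bundles over a K\"ahler manifold. It shows that their flat sections are the Taylor series of the symbols of those differential operators which intertwine certain twisted Cauchy-Riemann operators.\par
	We deduce short proofs of Yau's two main theorems: the existence of the quantum category $\mathsf{DQ}$, and the equivalence of its level-$k$ version $\DQk$ with the category $\mathsf{GQ}$ of holomorphic vector bundles and holomorphic differential operators. The proofs use no $L_\infty$-structures, jet bundles or quasi-isomorphisms, and do not require the connections to be known to be flat.
\end{abstract}

\maketitle

\section{Introduction}
A K\"ahler manifold $(M,\omega)$ can be quantized in two ways. Deformation quantization replaces the product of smooth functions by a formal star product. Geometric quantization starts from a prequantum line bundle $L$ and produces the holomorphic sections of $L^{\otimes k}$. Chan-Leung-Li \cite{ChaLeuLi2023} linked the two by evaluating a Fedosov connection \cite{Fed1994, ChaLeuLi2022} at $\hbar=\tfrac{\sqrt{-1}}{k}$ and identifying its flat sections with the holomorphic differential operators on $L^{\otimes k}$.\par
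In \cite{Yau2024}, Yau extended this picture to vector bundles. Each pair $E_1,E_2$ of Hermitian holomorphic vector bundles has a connection $D^{E_1,E_2}$ on $\mathcal{W}\otimes\Hom(E_1,E_2)$, where $\mathcal{W}$ is the Weyl bundle, and its flat sections serve as morphisms from $E_1$ to $E_2$. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{Yau2024}. We keep Yau's definitions, which are recalled in Subsection \ref{Subsection 2.1}, so the categories and the functor below are exactly those of \cite{Yau2024}.\par
The first theorem concerns formal quantization. In it, $\pi_0$ sets the fibre variables of $\mathcal{W}$ to zero.

\begin{theorem}[Theorem 1.1 in \cite{Yau2024}]
	\label{Theorem 1.1}
	On any K\"ahler manifold $(M,\omega)$, the map $\pi_0$ is an isomorphism from the sheaf of $D^{E_1,E_2}$-flat sections onto the sheaf
	\begin{equation*}
		\Hom_{\mathsf{DQ}}(E_1,E_2): U\mapsto\mathcal{C}^\infty(U,\Hom(E_1,E_2))[[\hbar]].
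	\end{equation*}
	Write $\phi\mapsto O_\phi$ for its inverse. With these morphism sheaves and the composition
	\begin{equation*}
		\psi\star\phi:=\pi_0(O_\psi\star O_\phi),
	\end{equation*}
	the Hermitian holomorphic vector bundles over $M$ form a category $\mathsf{DQ}$ enriched over sheaves of $\mathbb{C}[[\hbar]]$-modules. For $\phi\in\Hom_{\mathsf{DQ}}(E_1,E_2)(U)$ and $\psi\in\Hom_{\mathsf{DQ}}(E_2,E_3)(U)$, the following hold.
	\begin{enumerate}
		\item (\emph{classical limit}) $\psi\star\phi=\psi\phi\pmod\hbar$.
		\item (\emph{semi-classical limit}) For $\phi$ independent of $\hbar$ and $f\in\mathcal{C}^\infty(U,\mathbb{C})$,
		\begin{equation*}
			(f\Id_{E_2})\star\phi-\phi\star(f\Id_{E_1})=\hbar\{f,\phi\}\pmod{\hbar^2}.
		\end{equation*}
		Here $\{f,\phi\}=\omega^{\overline{\nu}\mu}(\partial_{\overline{\nu}}f\,\nabla_\mu\phi-\partial_\mu f\,\nabla_{\overline{\nu}}\phi)$ is the covariant derivative of $\phi$ along the Hamiltonian vector field of $f$.
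		\item (\emph{separation of variables}) $\psi\star\phi=\psi\phi$ whenever $\psi$ is holomorphic or $\phi$ is anti-holomorphic.
		\item (\emph{degree preserving property}) The composite of formal quantizable morphisms of degrees $r_1$ and $r_2$ is formal quantizable of degree $r_1+r_2$.
	\end{enumerate}
\end{theorem}

The second theorem concerns the category $\DQk$ of flat sections at $\hbar=\tfrac{\sqrt{-1}}{k}$. Let $\mathsf{GQ}$ be the category whose objects are the holomorphic vector bundles over $M$ and whose morphism sheaves consist of holomorphic differential operators, filtered by order.

\begin{theorem}[Theorem 1.2 in \cite{Yau2024}]
	\label{Theorem 1.2}
	Suppose that $(M,\omega)$ has a prequantum line bundle $L$, and let $k\in\mathbb{Z}^+$. The assignment $E\mapsto E\otimes L^{\otimes k}$ extends to an equivalence
	\begin{equation*}
		\mathscr{T}_k:\DQk\to\mathsf{GQ}
	\end{equation*}
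	of categories enriched over sheaves of $\mathbb{C}$-vector spaces on $M$. On each morphism sheaf, $\mathscr{T}_k$ is an isomorphism of filtered left $\mathcal{O}_M$-modules.
\end{theorem}

The connection $D^{E_1,E_2}$ is defined by infinite series of covariant derivatives of curvature tensors. In \cite{Yau2024}, these series are controlled by Kapranov's theorems on $L_\infty$-structures \cite{Kap1999} and by the solution of Fedosov's equation in \cite{ChaLeuLi2022}. Flat sections are then found through Grothendieck connections on jet bundles and three cochain isomorphisms. Later work of Wang-Yau \cite{WanYau2025}, on more general polarizations, also proceeds by comparing complexes, using a Poincar\'e-Birkhoff-Witt map.\par
We sum the series instead. There are local frames in which $\nabla^{1,0}$ is just $\partial$. In such frames each curvature is $\partial$ of a connection form, so each series is the tail of a Taylor series. This gives a closed formula for $D^{E_1,E_2}$ (Proposition \ref{Proposition 2.2}). By the Leibniz rule, the formula says that flat sections correspond to differential operators in the $(1,0)$-directions which intertwine the operators $\hbar\nabla_{\overline{\beta}}+\partial_{\overline{\beta}}\rho$, where $\rho$ is a K\"ahler potential (Proposition \ref{Proposition 3.1}). For formal $\hbar$, one recursion solves this condition and gives Theorem \ref{Theorem 1.1}. At $\hbar=\tfrac{\sqrt{-1}}{k}$, the same operators are $\hbar$ times the Cauchy-Riemann operators of $E_i\otimes L^{\otimes k}$, which gives Theorem \ref{Theorem 1.2}.\par
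The operator side of this argument is due to Karabegov. In \cite{Kar1996} he constructed star products with separation of variables from the commutant of the operators $\hbar\partial_{\overline{\beta}}+\partial_{\overline{\beta}}\rho$. Our symbols are his twisted symbols, and Lemma \ref{Lemma 4.1} is a matrix version of his Proposition 2. For the frame (\ref{Equation frame}) and the calculus of symbols, see also \cite{Kar2011}. In \cite{Kar1999} he compared his construction with the Fedosov star product of Bordemann-Waldmann \cite{BorWal1997} by means of a Fock bundle, taking their results as input. Star products of this type for vector bundles appear in \cite{NeuWal2003, Kar2014}, and Taylor expansion with respect to $\nabla^{1,0}$ is used in \cite{Kap1999, ChaLeuLi2022, Yau2024}. Our contribution is the closed formula, which makes the passage from Yau's connections to Karabegov's operators a direct computation.\par
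We use the following conventions.
\begin{itemize}
	\item Repeated Greek indices are summed, and $J,K$ are multi-indices. In holomorphic coordinates, $\partial_\mu=\partial/\partial z^\mu$, $\partial_{\overline{\nu}}=\partial/\partial\oz^\nu$, $\omega=\omega_{\alpha\overline{\beta}}dz^\alpha\wedge d\oz^\beta$ and $\omega^{\overline{\nu}\mu}\omega_{\mu\overline{\beta}}=\delta^\nu_\beta$.
	\item $\nabla^E$ and $R^E$ are the Chern connection of $E$ and its curvature. Any connection induced by the Levi-Civita connection and Chern connections is written $\nabla$.
	\item A section is \emph{anti-holomorphic} if $\nabla^{1,0}$ annihilates it.
	\item A \emph{prequantum line bundle} is a Hermitian holomorphic line bundle $L$ with $R^L=\tfrac{1}{\sqrt{-1}}\omega$.
\end{itemize}

\section{Fedosov's connections in complex Darboux frames}
\label{Section 2}
Subsection \ref{Subsection 2.1} contains the definitions that enter the two theorems. We choose local frames in Subsection \ref{Subsection 2.2} and compute $D^{E_1,E_2}$ in these frames in Subsection \ref{Subsection 2.3}.

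\subsection{The Weyl bundle and quantizable morphisms}
\label{Subsection 2.1}
\quad\par
Local sections of the Weyl bundle $\mathcal{W}=\widehat{\operatorname{Sym}}\,T^\vee_{\mathbb{C}}M[[\hbar]]$ are power series in $w^\mu,\ow^\nu,\hbar$ with smooth coefficients. Here $w^\mu,\ow^\nu$ stand for $dz^\mu,d\oz^\nu$ in the symmetric algebra, and $\pi_0$ is evaluation at $w=\ow=0$. The fibrewise anti-Wick product is the associative product
\begin{equation}
	\label{Equation star}
	b\star a=\sum_{r\geq0}\frac{\hbar^r}{r!}\,\omega^{\overline{\nu}_1\mu_1}\cdots\omega^{\overline{\nu}_r\mu_r}\frac{\partial^rb}{\partial\ow^{\nu_1}\cdots\partial\ow^{\nu_r}}\frac{\partial^ra}{\partial w^{\mu_1}\cdots\partial w^{\mu_r}}.
\end{equation}
Coefficients with values in hom-bundles are multiplied by composition. Give $\ow^\nu$ and $\hbar$ \emph{weight} $1$, and $w^\mu$ weight $0$. By (\ref{Equation star}), weights add under $\star$.\par
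On forms of type $(p,q)$ with $p\geq1$ and of degree $l$ in $w$, let $(\delta^{1,0})^{-1}=\tfrac{1}{l+p}w^\mu\iota_{\partial_\mu}$. Put $\tn=(\delta^{1,0})^{-1}\circ\nabla^{1,0}$. Write $\nabla^2\partial_\mu=R^\lambda_{\alpha\overline{\beta}\mu}dz^\alpha\wedge d\oz^\beta\otimes\partial_\lambda$ and set
\begin{gather*}
	R=-\omega_{\lambda\overline{\nu}}R^\lambda_{\alpha\overline{\beta}\mu}w^\mu\ow^\nu\,dz^\alpha\wedge d\oz^\beta,\\
	\widetilde{I}=\sum_{r\geq0}(\tn)^r(\delta^{1,0})^{-1}R,\qquad I^E=\sum_{r\geq0}(\tn)^r(\delta^{1,0})^{-1}R^E,\\
	\gamma=\omega_{\alpha\overline{\beta}}(w^\alpha d\oz^\beta-\ow^\beta dz^\alpha)+\widetilde{I}.
\end{gather*}
Yau's connection acts on a section $a$ of $\mathcal{W}\otimes\Hom(E_1,E_2)$ by
\begin{equation}
	\label{Equation D}
	D^{E_1,E_2}a=\nabla a+\tfrac{1}{\hbar}[\gamma,a]_\star+I^{E_2}\star a-a\star I^{E_1},
\end{equation}
and $a$ is called \emph{flat} if $D^{E_1,E_2}a=0$. Identity endomorphisms are flat. Moreover,
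\begin{equation*}
	D^{E_1,E_3}(b\star a)=(D^{E_2,E_3}b)\star a+b\star(D^{E_1,E_2}a),
\end{equation*}
because $\nabla\omega=0$ and the two terms containing $I^{E_2}$ cancel. So flat sections form an enriched category under $\star$.\par
Let $\Wcl\subset\mathcal{W}$ consist of the series which are independent of $\hbar$ and polynomial in $\ow$. As with orders of differential operators, the degree of a section in $\ow$ is locally bounded. On $\Wcl\otimes\Hom(E_1,E_2)$ we can put $\hbar=\tfrac{\sqrt{-1}}{k}$ in (\ref{Equation star}) and (\ref{Equation D}). This gives $\star_k$ and $D_k^{E_1,E_2}$.

\begin{definition}[\cite{Yau2024}]
	A morphism $\phi$ in $\mathsf{DQ}$ is \emph{formal quantizable of degree} $r$ if every term of $O_\phi$ has weight at most $r$.\par
	The category $\DQk$ has the same objects as $\mathsf{DQ}$. Its sheaf of morphisms from $E_1$ to $E_2$ consists of the $D_k^{E_1,E_2}$-flat sections of $\Wcl\otimes\Hom(E_1,E_2)$, and its composition is $\star_k$. This sheaf is filtered by degree in $\ow$. A holomorphic function $f$ acts on it by $a\mapsto O_{f\Id_{E_2}}\star_ka$; we will see in (\ref{Equation holomorphic}) that $O_{f\Id_{E_2}}$ involves neither $\hbar$ nor $\ow$.
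\end{definition}

\subsection{Complex Darboux frames}
\label{Subsection 2.2}
\quad\par
Let $U$ be a coordinate chart on which the bundles in question are holomorphically trivial and $\omega=\partial\overline{\partial}\rho$ for a smooth function $\rho$. Such charts form a basis of the topology of $M$. Put
\begin{equation*}
	u_\beta=\partial_{\overline{\beta}}\rho,\qquad u_{\beta\nu}=\partial_{\overline{\beta}}\partial_{\overline{\nu}}\rho.
\end{equation*}
Then $du_\beta=\omega_{\alpha\overline{\beta}}dz^\alpha+u_{\beta\nu}d\oz^\nu$, so $(du_\beta,d\oz^\beta)$ is a complex coframe with $\omega=du_\beta\wedge d\oz^\beta$. Its dual frame is
\begin{equation}
	\label{Equation frame}
	X^\beta=\omega^{\overline{\beta}\mu}\partial_\mu,\qquad Y_\beta=\partial_{\overline{\beta}}-u_{\beta\nu}X^\nu.
\end{equation}
These vector fields commute with one another, since the coframe consists of closed forms.\par
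In the fibres of $\mathcal{W}$ we replace the variables $w^\alpha$ by $v_\beta=\omega_{\alpha\overline{\beta}}w^\alpha$. Then $w^\mu\partial_\mu=v_\beta X^\beta$, and the product has constant coefficients:
\begin{equation}
	\label{Equation constant star}
	b\star a=\sum_K\frac{\hbar^{|K|}}{K!}\,(\partial_{\ow}^Kb)(\partial_v^Ka).
\end{equation}

For each bundle $E$ we use an anti-holomorphic frame. The Hermitian dual of a holomorphic frame is one, because $\nabla^E$ preserves the metric. In such a frame
\begin{equation}
	\label{Equation A}
	\nabla^E=d+A^E,\qquad A^E=A^E_\beta d\oz^\beta,\qquad R^E=\partial A^E,
\end{equation}
where the last equality holds because $R^E$ has type $(1,1)$. Hom-bundles and tensor products are given the induced frames, which are again anti-holomorphic.\par
From now on, sections over $U$ are matrix-valued series in $v,\ow$, and \emph{$d$, $\partial$ and vector fields act on the coefficients of these series}. In particular they are derivations of $\star$. Put $N=v_\beta X^\beta$. For $b$ independent of $v$, define its \emph{Taylor series}
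\begin{equation*}
	Pb=e^Nb=\sum_J\frac{v^J}{J!}X^Jb.
\end{equation*}
On a form $b_\beta d\oz^\beta$, the operators $N$ and $P$ act on each $b_\beta$.

\subsection{A closed formula for $D^{E_1,E_2}$}
\label{Subsection 2.3}
\quad\par
For a Hermitian holomorphic vector bundle $E$, define
\begin{equation*}
	h^E_\beta=u_\beta+u_{\beta\nu}\ow^\nu+\hbar A^E_\beta.
\end{equation*}

\begin{proposition}
	\label{Proposition 2.2}
	Over $U$, we have
	\begin{equation}
		\label{Equation closed}
		D^{E_1,E_2}a=\Big(X^\beta a-\frac{\partial a}{\partial v_\beta}\Big)du_\beta+\Big(Y_\beta a+\frac{1}{\hbar}\big((Ph^{E_2}_\beta)\star a-a\star(Ph^{E_1}_\beta)\big)\Big)d\oz^\beta.
	\end{equation}
	The same formula, with $\hbar=\tfrac{\sqrt{-1}}{k}$, holds for $D_k^{E_1,E_2}$.
\end{proposition}

We first compute the separate terms of (\ref{Equation D}).

\begin{lemma}
	\label{Lemma 2.3}
	Let $c=u_{\beta\nu}\ow^\nu d\oz^\beta$.
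	\begin{enumerate}
		\item On $\mathcal{W}$ we have $\nabla=d+\tfrac{1}{\hbar}[Nc,\;\cdot\;]_\star$, and $R=\partial(Nc)$.
		\item If $b$ is a section or a $(0,1)$-form with values in $\mathcal{W}\otimes E$, and is independent of $v$, then $(\tn)^rb=\tfrac{1}{r!}N^rb$.
		\item $\widetilde{I}=Pc-c-Nc$ and $I^E=PA^E-A^E$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	(1) On a K\"ahler manifold, $\nabla\partial_{\overline{\nu}}=\Gamma^\lambda_{\beta\nu}d\oz^\beta\otimes\partial_{\overline{\lambda}}$ with
	\begin{equation*}
		\Gamma^\lambda_{\beta\nu}=\omega^{\overline{\lambda}\mu}\partial_{\overline{\beta}}\omega_{\mu\overline{\nu}}=X^\lambda u_{\beta\nu}.
	\end{equation*}
	Thus $Nc=\Gamma^\lambda_{\beta\nu}v_\lambda\ow^\nu d\oz^\beta$. The covector $v_\nu$ corresponds to $\partial_{\overline{\nu}}$ under the parallel form $\omega$, and the $\ow^\nu$ are dual to the $\partial_{\overline{\nu}}$. Hence, by (\ref{Equation constant star}),
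	\begin{equation*}
		\nabla=d+\Gamma^\lambda_{\beta\nu}d\oz^\beta\Big(v_\lambda\frac{\partial}{\partial v_\nu}-\ow^\nu\frac{\partial}{\partial\ow^\lambda}\Big)=d+\frac{1}{\hbar}[Nc,\;\cdot\;]_\star.
	\end{equation*}
	The curvature has type $(1,1)$, so $\nabla^2=\tfrac{1}{\hbar}[\partial(Nc),\;\cdot\;]_\star$. On the other hand, the definition of $R$ gives
	\begin{equation*}
		\tfrac{1}{\hbar}[R,w^\lambda]_\star=-R^\lambda_{\alpha\overline{\beta}\mu}w^\mu dz^\alpha\wedge d\oz^\beta=\nabla^2w^\lambda.
	\end{equation*}
	So $R-\partial(Nc)$ commutes with every $w^\lambda$, which means that it is independent of $\ow$. It is also homogeneous of degree $1$ in $\ow$, and therefore zero.\par
	(2) By (1) and (\ref{Equation A}), $\nabla^{1,0}=\partial$ in our frames. Hence $\tn=\tfrac{1}{l+1}N$ on sections and $(0,1)$-forms of degree $l$ in $v$. Apply this for $l=0,\dots,r-1$.\par
	(3) By (1), (2) and (\ref{Equation A}), we have $(\delta^{1,0})^{-1}R=\tn(Nc)=(\tn)^2c$ and $(\delta^{1,0})^{-1}R^E=\tn A^E$. Therefore $\widetilde{I}=\sum_{r\geq2}\tfrac{1}{r!}N^rc$ and $I^E=\sum_{r\geq1}\tfrac{1}{r!}N^rA^E$.
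\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition 2.2}]
	By Lemma \ref{Lemma 2.3} and (\ref{Equation A}), formula (\ref{Equation D}) reads
	\begin{equation*}
		D^{E_1,E_2}a=da+\tfrac{1}{\hbar}[Nc+\gamma,a]_\star+(PA^{E_2})\star a-a\star(PA^{E_1}).
	\end{equation*}
	Since $\omega_{\alpha\overline{\beta}}\ow^\beta dz^\alpha+c=\ow^\beta du_\beta$, the lemma also gives
	\begin{equation*}
		Nc+\gamma=-\ow^\beta du_\beta+v_\beta d\oz^\beta+Pc.
	\end{equation*}
	Inside the commutator we may replace $v_\beta$ by $Pu_\beta=u_\beta+v_\beta$, because the function $u_\beta$ is central for the fibrewise product. Now (\ref{Equation closed}) follows from $\tfrac{1}{\hbar}[\ow^\beta,a]_\star=\partial a/\partial v_\beta$ and $da=(X^\beta a)du_\beta+(Y_\beta a)d\oz^\beta$. Evaluation at $\hbar=\tfrac{\sqrt{-1}}{k}$ gives the last assertion.
\end{proof}

\section{Flat sections as differential operators}
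\label{Section 3}
In this section we read off the flat sections from (\ref{Equation closed}). The result is stated in Subsection \ref{Subsection 3.1} and proved in Subsection \ref{Subsection 3.2}. We stay on the chart $U$ and treat two cases at once.
\begin{itemize}
	\item In the \emph{formal case}, we use sections of $\mathcal{W}\otimes\Hom(E_1,E_2)$, and operators act on $\mathcal{C}^\infty(U,E_1)[[\hbar]]$.
	\item In the \emph{level-$k$ case}, $\hbar=\tfrac{\sqrt{-1}}{k}$, we use sections of $\Wcl\otimes\Hom(E_1,E_2)$, and operators act on $\mathcal{C}^\infty(U,E_1)$. The subscript $k$ is omitted.
\end{itemize}

\subsection{Symbols and twisted Cauchy-Riemann operators}
\label{Subsection 3.1}
\quad\par
A \emph{symbol} is a section $\sigma=\sum_J\sigma_J\ow^J$ which is independent of $v$. It defines an operator
\begin{equation*}
	\Op(\sigma)=\sum_J\hbar^{|J|}\sigma_JX^J
\end{equation*}
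from sections of $E_1$ to sections of $E_2$. The sum converges $\hbar$-adically in the formal case and is locally finite in the level-$k$ case. We also define the operators
\begin{equation}
	\label{Equation Z}
	Z^E_\beta=\hbar\nabla^E_{\overline{\beta}}+u_\beta=\hbar Y_\beta+\Op(h^E_\beta),
\end{equation}
where the second equality follows from (\ref{Equation frame}) and (\ref{Equation A}). For fixed $E$ they commute with one another, since $R^E$ has no $(0,2)$-part and $u_{\beta\nu}=u_{\nu\beta}$.

\begin{proposition}
	\label{Proposition 3.1}
	The flat sections over $U$ are exactly the Taylor series $P\sigma$ of the symbols $\sigma$ satisfying
	\begin{equation}
		\label{Equation intertwine}
		Z^{E_2}_\beta\circ\Op(\sigma)=\Op(\sigma)\circ Z^{E_1}_\beta\quad\text{for all }\beta.
	\end{equation}
\end{proposition}

Note that $P$ is injective, as $(P\sigma)|_{v=0}=\sigma$.

\subsection{Proof of Proposition \ref{Proposition 3.1}}
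\label{Subsection 3.2}
\quad\par
For composable symbols $\tau,\sigma$, put
\begin{equation}
	\label{Equation sharp}
	\tau\#\sigma=\sum_K\frac{\hbar^{|K|}}{K!}\,(\partial_{\ow}^K\tau)(X^K\sigma).
\end{equation}

\begin{lemma}
	\label{Lemma 3.2}
	The map $\Op$ is injective, and
	\begin{equation*}
		\Op(\tau)\circ\Op(\sigma)=\Op(\tau\#\sigma),\qquad P\tau\star P\sigma=P(\tau\#\sigma),\qquad\pi_0(P\tau\star P\sigma)=\Op(\tau)(\pi_0\sigma).
	\end{equation*}
	In the last formula, $\Op(\tau)$ acts on each column of the matrix $\pi_0\sigma$.
\end{lemma}
\begin{proof}
	Let $x\in U$ and let $e$ be a constant column vector. Since $X^\beta u_\nu=\delta^\beta_\nu$, the value of $\Op(\sigma)\big((u-u(x))^Je\big)$ at $x$ is $J!\,\hbar^{|J|}\sigma_J(x)e$. So $\Op$ is injective.\par
	The first formula is the Leibniz rule for the commuting vector fields $X^\beta$. For the second, note that $\partial_{\ow}^KP\tau=P\partial_{\ow}^K\tau$ and $\partial_v^KP\sigma=PX^K\sigma$. Also, $P$ preserves pointwise products, being the exponential of a derivation. Hence $P$ carries (\ref{Equation sharp}) to (\ref{Equation constant star}). The third formula follows from the second on setting $v=\ow=0$.
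\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition 3.1}]
	Write a section as $a=\sum_Ja_Jv^J/J!$, where the $a_J$ are symbols. The $du_\beta$-components of (\ref{Equation closed}) vanish if and only if $a_J=X^Ja_0$ for all $J$, that is, $a=P\sigma$ with $\sigma=a_0$. Define
	\begin{equation}
		\label{Equation Q}
		Q_\beta\sigma=Y_\beta\sigma+\tfrac{1}{\hbar}\big(h^{E_2}_\beta\#\sigma-\sigma\#h^{E_1}_\beta\big).
	\end{equation}
	The division is allowed in the formal case, because modulo $\hbar$ the symbol $h^E_\beta$ is a scalar independent of $E$. Since $Y_\beta$ commutes with the $X^\nu$, we have $Y_\beta P\sigma=PY_\beta\sigma$ and $[Y_\beta,\Op(\sigma)]=\Op(Y_\beta\sigma)$. Applying Lemma \ref{Lemma 3.2} to (\ref{Equation closed}) and to (\ref{Equation Z}), we get
	\begin{equation}
		\label{Equation key}
		D^{E_1,E_2}(P\sigma)=P(Q_\beta\sigma)\,d\oz^\beta,\qquad Z^{E_2}_\beta\circ\Op(\sigma)-\Op(\sigma)\circ Z^{E_1}_\beta=\hbar\Op(Q_\beta\sigma).
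	\end{equation}
	As $P$ and $\Op$ are injective, flatness of $P\sigma$ and condition (\ref{Equation intertwine}) are both equivalent to the vanishing of all $Q_\beta\sigma$.
\end{proof}

\begin{remark}
	We will not need the vanishing of the curvature of $D^{E_1,E_2}$, but it also follows from (\ref{Equation closed}). The operators $X^\beta-\partial/\partial v_\beta$ are commuting derivations of $\star$ which commute with $Y_\nu$ and annihilate $Ph^{E_i}_\nu$. So only the $(Y_\beta,Y_\nu)$-components of the curvature remain. These send $a$ to $\tfrac{1}{\hbar}\big((PF^{E_2})\star a-a\star(PF^{E_1})\big)$, where
	\begin{equation*}
		F^E=Y_\beta h^E_\nu-Y_\nu h^E_\beta+\tfrac{1}{\hbar}\big(h^E_\beta\#h^E_\nu-h^E_\nu\#h^E_\beta\big).
	\end{equation*}
	Finally, $F^E=0$ because $\hbar\Op(F^E)=[Z^E_\beta,Z^E_\nu]=0$.
\end{remark}

\section{The quantum category and its action}
\label{Section 4}
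It remains to solve (\ref{Equation intertwine}). We do so for formal $\hbar$ in Subsection \ref{Subsection 4.1}, and at level $k$ in Subsection \ref{Subsection 4.2}.

\subsection{Proof of Theorem \ref{Theorem 1.1}}
\label{Subsection 4.1}
\quad\par
The following lemma adapts Karabegov's recursion \cite[Proposition 2]{Kar1996}.

\begin{lemma}
	\label{Lemma 4.1}
	For every $\phi=\sum_r\hbar^r\phi_r\in\mathcal{C}^\infty(U,\Hom(E_1,E_2))[[\hbar]]$, there is a unique formal symbol $\sigma_\phi$ with $\pi_0\sigma_\phi=\phi$ and $Q_\beta\sigma_\phi=0$ for all $\beta$. Up to terms of weight at least $2$, it equals $\phi+\ow^\beta\nabla_{\overline{\beta}}\phi$. If $\phi$ is holomorphic, then $\sigma_\phi=\phi$.
\end{lemma}
\begin{proof}
	The operators $Q_\beta$ commute with one another by (\ref{Equation key}), because the $Z^E_\beta$ do and $\Op$ is injective. The summand $u_\beta$ of $h^{E_i}_\beta$ contributes $-\partial\sigma/\partial\ow^\beta$ to (\ref{Equation Q}). The rest of $h^{E_i}_\beta$ has weight $1$, and weights add under $\#$. Hence
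	\begin{equation*}
		Q_\beta=B_\beta-\frac{\partial}{\partial\ow^\beta},
	\end{equation*}
	where $B_\beta$ preserves weight. For the weight-$r$ components $\sigma^{(r)}$ of $\sigma_\phi$, the required conditions are $\sigma^{(0)}=\phi_0$ and
	\begin{equation}
		\label{Equation recursion}
		\frac{\partial\sigma^{(r+1)}}{\partial\ow^\beta}=B_\beta\sigma^{(r)},\qquad\pi_0\sigma^{(r+1)}=\hbar^{r+1}\phi_{r+1}\qquad(r\geq0).
	\end{equation}
	Suppose that $\sigma^{(0)},\dots,\sigma^{(r)}$ have been found, and let $\tau$ be their sum. Then $Q_\beta\tau=B_\beta\sigma^{(r)}$. The weight-$(r-1)$ part of $Q_\nu Q_\beta\tau=Q_\beta Q_\nu\tau$ is therefore
	\begin{equation*}
		\frac{\partial}{\partial\ow^\nu}B_\beta\sigma^{(r)}=\frac{\partial}{\partial\ow^\beta}B_\nu\sigma^{(r)}.
	\end{equation*}
	By the Poincar\'e lemma for polynomials in $\ow$, the system (\ref{Equation recursion}) has exactly one solution $\sigma^{(r+1)}$, and it has weight $r+1$. This proves existence and uniqueness.\par
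	If a symbol $\chi$ is independent of $\ow$, then $\Op(\chi)$ is multiplication by $\chi$, and (\ref{Equation key}) gives $B_\beta\chi=Q_\beta\chi=\nabla_{\overline{\beta}}\chi$. Taking $\chi=\phi_0$ gives $\sigma^{(1)}=\hbar\phi_1+\ow^\beta\nabla_{\overline{\beta}}\phi_0$. Taking $\chi=\phi$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 1.1}]
	By Proposition \ref{Proposition 3.1}, (\ref{Equation key}) and Lemma \ref{Lemma 4.1}, the sheaf morphism $\pi_0$ from flat sections to $\Hom_{\mathsf{DQ}}(E_1,E_2)$ is bijective on a basis of open sets. It is thus an isomorphism, and $O_\phi=P\sigma_\phi$ on each chart. In particular,
	\begin{equation}
		\label{Equation holomorphic}
		O_\phi=P\phi\quad\text{if $\phi$ is holomorphic}.
	\end{equation}
	We saw in Subsection \ref{Subsection 2.1} that flat sections form an enriched category, and $\pi_0$ transports this structure to $\mathsf{DQ}$. Property (4) holds because $O_{\psi\star\phi}=O_\psi\star O_\phi$ and weights add under $\star$.\par
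	The other properties are local. By Lemma \ref{Lemma 3.2},
	\begin{equation*}
		\psi\star\phi=\Op(\sigma_\psi)\phi.
	\end{equation*}
	If $\psi$ is holomorphic, then $\sigma_\psi=\psi$. If $\phi$ is anti-holomorphic, then $X^\beta\phi=0$ for all $\beta$. In both cases $\psi\star\phi=\psi\phi$, which is (3). Finally, $\Op$ sends a symbol of weight $r$ to a multiple of $\hbar^r$, so Lemma \ref{Lemma 4.1} gives
	\begin{equation*}
		\psi\star\phi=\psi\phi+\hbar\,\omega^{\overline{\nu}\mu}(\nabla_{\overline{\nu}}\psi)(\nabla_\mu\phi)\pmod{\hbar^2}.
	\end{equation*}
	This contains (1). Applying it to $(f\Id_{E_2})\star\phi$ and $\phi\star(f\Id_{E_1})$ gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{Theorem 1.2}}
\label{Subsection 4.2}
\quad\par
Let $\hbar=\tfrac{\sqrt{-1}}{k}$ and $\mathscr{T}_k(E)=E\otimes L^{\otimes k}$, and identify $\Hom(E_1,E_2)$ with $\Hom(\mathscr{T}_k(E_1),\mathscr{T}_k(E_2))$. For a morphism $a$ from $E_1$ to $E_2$ in $\DQk$ and a smooth local section $s$ of $\mathscr{T}_k(E_1)$, define
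\begin{equation}
	\label{Equation functor}
	\mathscr{T}_k(a)s=\pi_0\Big(a\star_k\sum_{r\geq0}(\tn)^rs\Big).
\end{equation}
This formula involves no choice of chart or frame. As usual, a holomorphic differential operator acts on smooth sections through its local expression $\sum_JC_J\partial_z^J$ in holomorphic frames.

\begin{proof}[Proof of Theorem \ref{Theorem 1.2}]
	The assertions about morphism sheaves can be checked on charts, and we may choose the potential. Let $\ell$ be a holomorphic frame of $L$ over $U$, and put $\rho=-\sqrt{-1}\log|\ell|^2$ and $e=\ell/|\ell|^2$. From $\nabla^L\ell=\partial\log|\ell|^2\otimes\ell$ we get
	\begin{equation*}
		\nabla^Le=\tfrac{1}{\sqrt{-1}}\overline{\partial}\rho\otimes e.
	\end{equation*}
	So $e$ is an anti-holomorphic frame, and $\partial\overline{\partial}\rho=\sqrt{-1}R^L=\omega$. Identify $E|_U$ with $\mathscr{T}_k(E)|_U$ by tensoring with $e^{\otimes k}$. Then
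	\begin{equation}
		\label{Equation CR}
		\hbar\nabla^{\mathscr{T}_k(E)}_{\overline{\beta}}=\hbar\nabla^E_{\overline{\beta}}+u_\beta=Z^E_\beta.
	\end{equation}
	By Proposition \ref{Proposition 3.1}, the morphisms over $U$ are the sections $P\sigma$ with $\sigma$ satisfying (\ref{Equation intertwine}). By Lemma \ref{Lemma 2.3}(2), the sum in (\ref{Equation functor}) is $Ps$. Lemma \ref{Lemma 3.2}, with $s$ regarded as a symbol having one column, gives
	\begin{equation*}
		\mathscr{T}_k(P\sigma)=\Op(\sigma).
	\end{equation*}
	Hence $\mathscr{T}_k$ preserves identities, and by the same lemma it preserves compositions.\par
	The $X^\beta$ form a commuting frame of $T^{1,0}U$. So $\Op$ is a bijection from the symbols of degree at most $r$ in $\ow$ onto the operators
	\begin{equation*}
		\sum_{|J|\leq r}C_J\partial_z^J
	\end{equation*}
	with smooth matrix coefficients $C_J$. This class of operators does not depend on the frames of the bundles, so we may write them in holomorphic frames of $\mathscr{T}_k(E_1)$ and $\mathscr{T}_k(E_2)$. In those frames $Z^{E_i}_\beta=\hbar\partial_{\overline{\beta}}$ by (\ref{Equation CR}), and (\ref{Equation intertwine}) says that every $C_J$ is holomorphic. Thus, for every $r$, the map $\mathscr{T}_k$ is a bijection from the morphisms of degree at most $r$ onto the holomorphic differential operators of order at most $r$. It is therefore an isomorphism of filtered sheaves.\par
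	For a holomorphic function $f$, (\ref{Equation holomorphic}) shows that $\mathscr{T}_k(O_{f\Id_{E_2}})$ is multiplication by $f$. Since $\mathscr{T}_k$ preserves compositions, it is $\mathcal{O}_M$-linear.\par
	Finally, any holomorphic vector bundle $F$ is isomorphic to $\mathscr{T}_k(E)$, where $E=F\otimes(L^\vee)^{\otimes k}$ carries any Hermitian metric. The enriched functor $\mathscr{T}_k$ is fully faithful and essentially surjective, and so it is an equivalence.
\end{proof}

\begin{remark}
	The fibrewise Bargmann-Fock action of \cite{ChaLeuLi2023, Yau2024} on a series $t$ in $w$ is $a\circledast_kt=(a\star_kt)|_{\ow=0}$. The functor of \cite{Yau2024} sends $a$ to the operator $s\mapsto\pi_0\big(a\circledast_k\sum_r(\tn)^rs\big)$, so it coincides with (\ref{Equation functor}).
\end{remark}

\end{document}
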